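# A Short Proof of the Cyclic $H^\ast$-Formula for Hypersimplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elia, Kim, and Supina proved that the equivariant $H^\ast$-coefficients of a hypersimplex under cyclic rotation are the permutation characters of hypersimplicial decorated ordered set partitions, graded by winding number. We give a short, self-contained proof, which applies to every integral slice of a dilated cube. Passing to the fixed points of a rotation merely changes the parameters of the problem, so it suffices to treat the identity element. That case follows from one double count and a comparison of two logarithms.

## 1 Introduction

The $h^\ast$-polynomial of a lattice polytope $P$ encodes the number of lattice points in each dilate $tP$. When a finite group acts on $P$, Stapledon's equivariant Ehrhart theory [Sta11] refines it to a series $H^\ast(P;z)=\sum_d H^\ast_d z^d$ whose coefficients are virtual characters. One would like to realize these coefficients by actions on combinatorial objects. For the hypersimplex $\Delta_{k,n}$, with $\mathbb Z/n\mathbb Z$ rotating the coordinates, this was done by Elia, Kim, and Supina.

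**Theorem 1.1** ([EKS22, Theorem 3.33]). *Let $0<k<n$ and $d\ge 0$. The coefficient $H^\ast_d$ of $H^\ast(\Delta_{k,n};z)$ is the permutation character of $\mathbb Z/n\mathbb Z$ on the hypersimplicial decorated ordered set partitions of type $(k,n)$ with winding number $d$.*

The word "hypersimplicial" is missing from the statement in the May 2022 version of [EKS22]. It is needed, and it is present in the proof given there.

At the identity element, Theorem 1.1 is a conjecture of Early [Ear17], which Kim [Kim20] proved along with its extension to slices of the cube $[0,r]^n$. The proof in [EKS22] adapts Kim's argument to each group element. It evaluates the $H^\ast$-series using Katzman's formula [Kat05] and further identities for generalized binomial coefficients. It then matches the resulting alternating sum by inclusion–exclusion over invariant set partitions, relying on Kim's construction of second winding vectors. Clarke and Kölbl [CK24] later studied the action of $S_n$, and identified $H^\ast(\Delta_{k,n};1)$ as a permutation character.

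Our proof uses none of these results, and it involves no inclusion–exclusion or triangulation. Its main point is that, once the side length $r$ of the cube is allowed to vary, *the equivariant problem is an instance of the non-equivariant one*.

The closest earlier work on the non-equivariant step is Jiang's refinement of Kim's theorem to flag $h$-numbers of the alcove triangulation [Jia26]. Jiang enumerates hypersimplicial compositions by a logarithm, using a marked block, and compares it with the determinant of a transfer matrix [Jia26, Theorem 3.1 and Lemmas 3.2–3.4]. For $r=1$, our series $G$ is a specialization of Jiang's, and the comparison in Section 3.4 parallels that argument. Related series occur in [SW10] and [EW19]. Here a one-line factorization replaces the determinant and works for all $r$, as the equivariant theorem requires.

Section 2 fixes notation. In Section 3 we prove Theorem 3.1, the extension of Theorem 1.1 to all $r$. Section 4 records two questions.

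## 2 Background

We write $\mathbb N=\mathbb Z_{\ge0}$, $[n]=\{1,\dots,n\}$, and $|x|=x_1+\dots+x_n$. The set of elements of $X$ fixed by $\sigma$ is $X^\sigma$, and $[u^nv^k]f$ is the coefficient of $u^nv^k$ in a power series $f$.

### 2.1 Equivariant Ehrhart Series of Cube Slices

**Setup 2.1.** Let $n,k,r$ be positive integers with $k<rn$, and let
$$\Delta^r_{k,n}=\{x\in[0,r]^n : |x|=k\}.$$
This is an $(n-1)$-dimensional lattice polytope, and $\Delta^1_{k,n}=\Delta_{k,n}$. The group $\mathbb Z/n\mathbb Z$ rotates the coordinates of $\mathbb R^n$, and $\rho$ denotes this representation.

For $t\in\mathbb N$, the set of lattice points of $t\Delta^r_{k,n}$ is
$$A(n,k,r,t)=\{x\in\mathbb N^n : |x|=kt,\ x_i\le rt\text{ for all } i\}.$$
A permutation character counts fixed points. The definition of the $H^\ast$-series in [Sta11, EKS22] therefore reads
$$\sum_{t\ge0}|A(n,k,r,t)^\sigma|\,z^t=\frac{H^\ast(\Delta^r_{k,n};z)(\sigma)}{\det(I-z\rho(\sigma))}\qquad\text{for }\sigma\in\mathbb Z/n\mathbb Z. \tag{1}$$

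### 2.2 Decorated Ordered Set Partitions

A *decorated ordered set partition* (DOSP) of type $(k,n)$ is a placement of the labels $1,\dots,n$ on the points of the circle $\mathbb Z/k\mathbb Z$, up to rotation of the circle. The labels at an occupied point $c$ form a *block* $L$. Its *decoration* is the least $l\ge1$ such that $c+l$ is occupied. Reading around the circle gives the usual notation $((L_1)_{l_1},\dots,(L_j)_{l_j})$, where $l_1+\dots+l_j=k$.

A DOSP is *$r$-hypersimplicial* if $l_i<r|L_i|$ for all $i$, and *hypersimplicial* if this holds with $r=1$. The condition depends only on the number of labels at each point.

If label $i$ is at $p_i$, the *winding vector* $w\in\{0,\dots,k-1\}^n$ is given by $w_i\equiv p_{i+1}-p_i \pmod k$, with indices modulo $n$. The *winding number* is the integer $|w|/k$. The group $\mathbb Z/n\mathbb Z$ acts on DOSPs by shifting the labels, which rotates the winding vector.

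**Definition 2.2.** For $x\in\mathbb N^n$ with $k$ dividing $|x|$, let $D_k(x)$ be the DOSP with label $i$ at the point $x_1+\dots+x_{i-1} \bmod k$. For $t\in\mathbb N$, let
$$B(n,k,r,t)=\{x\in\mathbb N^n : |x|=kt,\ D_k(x)\text{ is $r$-hypersimplicial}\}.$$

The winding vector of $D_k(x)$ is $x$ reduced modulo $k$, and a DOSP is determined by its winding vector. So $D_k(x)$ depends only on $x$ modulo $k$. Moreover, $D_k$ restricts to an equivariant bijection from the vectors $w\in\{0,\dots,k-1\}^n$ with $k$ dividing $|w|$ to the DOSPs of type $(k,n)$, as in [Kim20, Section 2.2].

## 3 Techniques

We prove the following statement, whose case $r=1$ is Theorem 1.1.

**Theorem 3.1.** *In Setup 2.1, let $\varphi_d$ be the permutation character of $\mathbb Z/n\mathbb Z$ on the $r$-hypersimplicial DOSPs of type $(k,n)$ with winding number $d$. Then*
$$H^\ast(\Delta^r_{k,n};z)=\sum_{d\ge0}\varphi_d\,z^d.$$

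Section 3.1 reduces the theorem to the equality $|A^\sigma|=|B^\sigma|$. Section 3.2 reduces this to $|A|=|B|$ for other parameters, and Sections 3.3 and 3.4 prove that equality.

### 3.1 Division with Remainder

The first step is the standard parallelepiped decomposition of the cone over a dilated simplex (compare [Sta11, Proposition 6.1]).

**Lemma 3.2.** *For every $\sigma\in\mathbb Z/n\mathbb Z$,*
$$\sum_{t\ge0}|B(n,k,r,t)^\sigma|\,z^t=\frac{\sum_{d\ge0}\varphi_d(\sigma)z^d}{\det(I-z\rho(\sigma))}.$$

*Proof.* Write $x\in\mathbb N^n$ uniquely as $x=w+ky$ with $w\in\{0,\dots,k-1\}^n$ and $y\in\mathbb N^n$. Then $x\in B(n,k,r,t)$ if and only if $w$ is the winding vector of an $r$-hypersimplicial DOSP with winding number $t-|y|$. Also, $\sigma$ fixes $x$ if and only if it fixes both $w$ and $y$. The fixed $w$ contribute the numerator. The fixed $y$ are the vectors constant on each cycle $C$ of $\sigma$, so they contribute $\prod_C(1-z^{|C|})^{-1}=1/\det(I-z\rho(\sigma))$. $\square$

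### 3.2 Folding the Fixed Points

**Lemma 3.3.** *Let $\sigma\in\mathbb Z/n\mathbb Z$ have order $b$, and let $t\ge1$. If $b\nmid kt$, then $\sigma$ has no fixed points in $A(n,k,r,t)$ or $B(n,k,r,t)$. If $b\mid kt$, put $g=\gcd(b,t)$ and*
$$n'=n/b,\qquad k'=kg/b,\qquad r'=rg,\qquad t'=t/g.$$
*These are positive integers with $k'<r'n'$, and*
$$|A(n,k,r,t)^\sigma|=|A(n',k',r',t')|,\qquad |B(n,k,r,t)^\sigma|=|B(n',k',r',t')|.$$

*Proof.* The $\sigma$-fixed vectors of $\mathbb N^n$ are the concatenations $x=(x',\dots,x')$ of $b$ copies of a vector $x'\in\mathbb N^{n/b}$. Thus $|x|=kt$ forces $b\mid kt$, which we now assume.

The integer $b/g$ divides $kt'$ and is coprime to $t'$, so it divides $k$. Hence $k'$ is an integer, and $k/k'=b/g$. Multiplying $k<rn$ by $g/b$ gives $k'<r'n'$. The condition $|x|=kt$ becomes $|x'|=k't'$, and $rt=r't'$. This proves the claim for $A$.

For $B$, put $p_i=x'_1+\dots+x'_{i-1}$ for $i\in[n']$. In $D_k(x)$, the labels $i+hn'$ with $0\le h<b$ lie at the points $p_i+hk't' \bmod k$. Since $t'$ is a unit modulo $k/k'=b/g$, these points cover every element of $\mathbb Z/k\mathbb Z$ congruent to $p_i$ modulo $k'$ exactly $g$ times. Consequently, for each $c\in\mathbb Z/k\mathbb Z$,
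$$\#\{\text{labels of }D_k(x)\text{ at }c\}=g\cdot\#\{\text{labels of }D_{k'}(x')\text{ at }c\bmod k'\}.$$
So the blocks of $D_k(x)$ lie exactly over the blocks of $D_{k'}(x')$. Over a block of size $m$ and decoration $l$ lie blocks of size $gm$ and the same decoration $l$. Since $l<r(gm)$ is the inequality $l<r'm$, the DOSP $D_k(x)$ is $r$-hypersimplicial if and only if $D_{k'}(x')$ is $r'$-hypersimplicial. $\square$

### 3.3 Counting Periodic Sequences

For $t\ge1$, define
$$G=\sum_{m\ge1}\binom{m+t-1}{m}u^m\,(v+v^2+\dots+v^{rm-1}).$$
Here $u$ records the size of a block and $v$ its decoration. The binomial coefficient counts the $m$-element multisets on a set of size $t$.

**Lemma 3.4.** *For $t\ge1$, we have $\displaystyle |B(n,k,r,t)|=\frac nt\,[u^nv^k]\log\frac1{1-G}$.*

*Proof.* Fix $j\ge1$, and let $B_j$ be the set of $x\in B(n,k,r,t)$ such that $D_k(x)$ has $j$ blocks. We count in two ways the weakly increasing integer sequences $(a_i)_{i\in\mathbb Z}$ such that

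1. $a_{i+n}=a_i+kt$ for all $i$, and $0\le a_1<kt$;
2. placing each label $i\in[n]$ at $a_i\bmod k$ gives an $r$-hypersimplicial DOSP with $j$ blocks, one of which is at the point $0$.

First, a sequence is determined by $a_1$ and the vector of differences $x=(a_2-a_1,\dots,a_{n+1}-a_n)$. Its placement is that of $D_k(x)$, rotated by $a_1$, so $x\in B_j$. Given $x\in B_j$, exactly $j$ residues of $a_1$ modulo $k$ put a block at $0$, and each has $t$ representatives in $[0,kt)$. The number of sequences is therefore $jt\,|B_j|$.

Second, under condition 1 the terms lying in $[0,kt)$ are $n$ consecutive terms, forming a multiset $S$. Modulo $k$, this multiset agrees with $\{a_1,\dots,a_n\}$, so condition 2 depends only on $S$. Each $n$-element multiset $S$ on $\{0,\dots,kt-1\}$ comes from exactly $n$ sequences satisfying condition 1: list $S+kt\mathbb Z$ in weakly increasing order, and give the index $1$ to any of the $n$ terms in $[0,kt)$. These sequences are distinct, since an unbounded sequence is not equal to a nontrivial shift of itself.

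To choose an $S$ satisfying condition 2, read the blocks around the circle starting at $0$. We choose their sizes $m_1,\dots,m_j$ with sum $n$, and their decorations $l_1,\dots,l_j$ with sum $k$ and $1\le l_i<rm_i$. For the $i$-th block, we then choose an $m_i$-element multiset on the $t$ integers of $[0,kt)$ in its residue class. There are $[u^nv^k]G^j$ choices in all.

Thus $jt\,|B_j|=n\,[u^nv^k]G^j$. Divide by $jt$ and sum over $j$. $\square$

### 3.4 Comparing Two Logarithms

By Lemma 3.2 at the identity, the next proposition is equivalent to Kim's theorem for cube slices [Kim20]. We prove it directly.

**Proposition 3.5.** *For all positive integers $n,k,r,t$ with $k<rn$, we have $|A(n,k,r,t)|=|B(n,k,r,t)|$.*

*Proof.* We work in $\mathbb Q[[u,q]]$ and put
$$v=q^t,\qquad F=u(1+q+\dots+q^{rt}),\qquad Y=\frac{1-uv^r}{1-u}.$$
By the definition of $A$,
$$|A(n,k,r,t)|=[u^nq^{kt}]F^n=n\,[u^nq^{kt}]\log\frac1{1-F}. \tag{2}$$
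Summing the geometric series in $F$ and $G$, and using the binomial series for $G$, gives
$$1-F=\frac{1-q-u+uqv^r}{1-q}=\frac{1-u}{1-q}\,(1-qY),$$
$$1-G=\sum_{m\ge0}\binom{m+t-1}{m}u^m\,\frac{v^{rm}-v}{1-v}=\frac{(1-uv^r)^{-t}-v(1-u)^{-t}}{1-v}=\frac{1-vY^t}{(1-v)(1-uv^r)^t}.$$
Since $n,k\ge1$ and $k\ne rn$, the monomial $u^nq^{kt}=u^nv^k$ does not occur in the logarithm of $1-u$, $1-q$, $1-v$, or $1-uv^r$. Hence (2) and Lemma 3.4 become
$$|A(n,k,r,t)|=n\,[u^nq^{kt}]\sum_{s\ge1}\frac{q^sY^s}{s},\qquad |B(n,k,r,t)|=n\,[u^nq^{kt}]\sum_{i\ge1}\frac{q^{it}Y^{it}}{it}.$$
As $Y$ is a series in $u$ and $q^t$, only the terms with $t\mid s$ contribute on the left. These are exactly the terms on the right. $\square$

*Proof of Theorem 3.1.* Let $\sigma\in\mathbb Z/n\mathbb Z$. For $t\ge1$, Lemma 3.3 and Proposition 3.5, the latter applied to $(n',k',r',t')$, give
$$|A(n,k,r,t)^\sigma|=|B(n,k,r,t)^\sigma|.$$
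For $t=0$ both sets are $\{0\}$, because $D_k(0)$ has a single block, of size $n$ and decoration $k<rn$. Comparing (1) with Lemma 3.2 yields $H^\ast(\Delta^r_{k,n};z)(\sigma)=\sum_d\varphi_d(\sigma)z^d$. $\square$

**Example 3.6.** Consider the second dilate of $\Delta_{3,6}$, and let $\sigma$ have order $2$. Lemma 3.3 changes the parameters from $(6,3,1,2)$ to $(3,3,2,1)$, so the side length $r'=2$ arises even though we began with a hypersimplex. For instance, the hypersimplicial DOSP $(\{1,4\}_1,\{2,5\}_1,\{3,6\}_1)$ folds to $(\{1\}_1,\{2\}_1,\{3\}_1)$, which is $2$-hypersimplicial but not hypersimplicial.

The set $A(3,3,2,1)$ consists of the rotations of $(1,1,1)$, $(2,1,0)$, and $(1,2,0)$. The set $B(3,3,2,1)$ consists of the rotations of $(1,1,1)$, $(2,1,0)$, and $(3,0,0)$. Each has seven elements.

## 4 Further Questions

**Question 4.1.** A finite set with a cyclic group action is determined up to isomorphism by its permutation character. Hence there is an equivariant bijection between $A(n,k,r,t)$ and $B(n,k,r,t)$. Is there a simple explicit one?

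**Question 4.2.** Ferroni and McGinnis [FM22] extended Kim's theorem to slices of boxes with unequal side lengths. Does Proposition 3.5 have an equally short proof in that setting?
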